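\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\ffn}{\operatorname{ffn}}
\newcommand{\hn}{\operatorname{hn}}
\newcommand{\mff}{\textsc{FireFighting}}
\newcommand{\bic}{\textsc{BalancedBiclique}}
\newcommand{\N}{\mathbb{N}}

\title{Hardness of Firefighting on Graphs via Bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The firefighter number $\ffn(G)$ is the least number of firefighters who can put out a spreading fire on a graph $G$. Althoetmar, Schade and Sch\"urenberg proved that it is \texttt{NP-hard} to decide whether $\ffn(G)\le m$. We give a short proof of their theorem. The reduction takes an instance of the balanced biclique problem, adds one complete bipartite graph and passes to the complement. A yes-instance is then extinguished in four rounds, while in a no-instance a counting argument shows that the fire never dies. The proof also gives hardness on graphs whose nodes can be covered by two cliques.
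\end{abstract}

\section{Introduction}

Suppose that every node of a graph $G$ is burning. In each round, a team of $m$ firefighters puts out at most $m$ nodes of its choice. The nodes that still burn then ignite all their neighbours, even those that were treated a moment ago. The \emph{firefighter number} $\ffn(G)$ is the least $m$ for which the team can get rid of the fire. Equivalently, it is the number of inspections per round needed to find an invisible fugitive who may wait or move along one edge between rounds. Bernshteyn and Lee~\cite{BL} studied it under the name \emph{inspection number}. This paper is about the associated decision problem.

\begin{framed}
\noindent\textbf{(\mff):}\\
\hspace*{0.5cm}\textbf{Input:} A graph $G$ and a positive integer $m$.\\
\hspace*{0.5cm}\textbf{Output:} Does $\ffn(G)\le m$ hold?
\end{framed}

\noindent
Althoetmar, Schade and Sch\"urenberg~\cite{Fire} showed that \mff{} is \texttt{NP-hard}. They encode \textsc{BinPacking} as a game with a deadline and enforce the deadline by a fuse made of many long paths of cliques. To exclude unintended strategies, they first bring strategies into a normal form and then analyse the transitions between seven families of burning sets.

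Ben-Ameur, Gahlawat and Maddaloni~\cite{BGM} independently proved \texttt{NP-hardness} of the Hunter and Rabbit game, in which the fugitive may not wait. They reduce \textsc{3-Partition} to a game with restricted starting positions and remove the restriction by a second reduction. Recently, Ben-Ameur and Maddaloni~\cite{BM} proved that both games are even \texttt{PSPACE-complete}. Their proof also has two stages, the first of which simulates a family of inverse automata. We do not reprove this stronger classification.

Our contribution is a much shorter proof of the hardness theorem of~\cite{Fire}, which yields two refinements at no extra cost. A graph is \emph{co-bipartite} if its complement is bipartite.

\begin{theorem}[Hardness of \mff]\label{thm:main}
\mff{} is \texttt{NP-hard}, even if $m$ is given in unary and $G$ is co-bipartite. Moreover, it is \texttt{NP-hard} to distinguish such instances that can be won in four rounds from those that cannot be won at all.
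\end{theorem}

\noindent
The earlier reductions force the players to follow a prescribed schedule, and most of their work goes into showing that every deviation fails. Our reduction needs no schedule. In a no-instance we keep track of a single number, namely how many nodes are extinguished.

This way of proving lower bounds is known. It is the isoperimetric argument of Bernshteyn and Lee~\cite{BL}, in the sharpened form of~\cite[Lemma~1.1]{Fire}, and we give the three lines that we need. Co-bipartite instances are also familiar from the hardness proof for treewidth by Arnborg, Corneil and Proskurowski~\cite{ACP}. The new ingredient is a padding of the input after which this counting argument is the \emph{only} obstacle to winning.

Section~\ref{sec:hard} contains the proof, and Section~\ref{sec:hunt} carries the result over to the Hunter and Rabbit game. We reduce from the classical balanced biclique problem. Its standard reduction from \textsc{Clique} is recalled in Appendix~\ref{app}, so the only result used without proof is the \texttt{NP-hardness} of \textsc{Clique}.

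\section{Model}

All graphs are finite, nonempty, simple and undirected, and we use the notation of~\cite{Fire}. Let $G$ be a graph with node set $V$. For $W\subseteq V$, write $N(W)$ for the set of nodes outside $W$ with a neighbour in $W$. An \emph{$m$-strategy} is a sequence $(F_1,\dots,F_T)$ of subsets of $V$, each of size at most $m$. Starting from $B_0=V$ and $E_0=\emptyset$, it determines the sets
\[
\tilde B_t=B_{t-1}\setminus F_t,\qquad
B_t=\tilde B_t\cup N(\tilde B_t),\qquad
E_t=V\setminus B_t
\]
of \emph{provisionally burning}, \emph{burning} and \emph{extinguished} nodes at time $t$. The strategy is \emph{winning} if $B_T=\emptyset$, or equivalently $\tilde B_T=\emptyset$. Thus $\ffn(G)\le m$ means that a winning $m$-strategy exists.

It will be convenient to read these rules in the complement graph $\overline G$. A node lies in $E_t$ exactly if it is distinct from, and not adjacent in $G$ to, each node of $\tilde B_t$. Hence
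\begin{equation}\label{eq:rule}
\tilde B_t=(V\setminus F_t)\setminus E_{t-1},
\qquad
E_t=\{v\in V : v\text{ is adjacent in }\overline G\text{ to every node of }\tilde B_t\}.
\end{equation}
Finally, a \emph{$k$-biclique} in a graph is a pair $(X,Y)$ of disjoint sets of $k$ nodes each such that every node of $X$ is adjacent to every node of $Y$.

\section{NP-Hardness}\label{sec:hard}

We start from the following problem, which is \texttt{NP-complete} (\cite[Problem GT24]{GJ} and \cite{Johnson}; see also Appendix~\ref{app}).

\begin{framed}
\noindent\textbf{(\bic):}\\
\hspace*{0.5cm}\textbf{Input:} A bipartite graph $H$ and a positive integer $k\le |V(H)|$.\\
\hspace*{0.5cm}\textbf{Output:} Does $H$ contain a $k$-biclique?
\end{framed}

\noindent
The idea is to let the firefighters treat all but $2k-1$ nodes in each round. By~\eqref{eq:rule}, they then need a $k$-biclique in $\overline G$ to get beyond $k-1$ extinguished nodes. We add one gadget that serves twice: it takes them from $0$ to $k-1$ extinguished nodes at the start, and it lets them finish once they have reached $k$.

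\begin{definition}[Gadget $G(H,k)$]\label{def:gadget}
Let $H$ be a graph and $k\in\N_{>0}$. Let $H^+$ be the disjoint union of $H$ and a complete bipartite graph with sides $P$ and $Q$, where $|P|=k-1$ and $|Q|=2k-1$. The graph $G(H,k)$ is the complement of $H^+$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[block/.style={draw,circle,minimum size=0.9cm}]
\draw[rounded corners] (-1.4,-1.2) rectangle (3.0,0.9);
\node at (-1.0,0.55) {$H$};
\node[block,label=below:{$k$}] (X) at (0,0) {$X$};
\node[block,label=below:{$k$}] (Y) at (2,0) {$Y$};
\node[block,label=below:{$k-1$}] (P) at (5,0) {$P$};
\node[block,label=below:{$2k-1$}] (Q) at (7,0) {$Q$};
\draw[line width=0.7mm] (X)--(Y);
\draw[line width=0.7mm] (P)--(Q);
\end{tikzpicture}
\caption{The graph $H^+$ when $H$ has a $k$-biclique $(X,Y)$. A thick line stands for all edges between two sets. The game is played on the complement of this graph.}
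\end{figure}

\begin{proposition}[Biclique Gadget]\label{prop:gadget}
Let $V$ be the node set of $G=G(H,k)$, and let $m=|V|-(2k-1)$.
\begin{enumerate}
\item If $H$ has a $k$-biclique, then $G$ has a winning $m$-strategy of length $4$.
\item If $H$ has no $k$-biclique, then $G$ has no winning $m$-strategy.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of 1]
Let $(X,Y)$ be a $k$-biclique in $H$. Each of the following sets $F_t$ omits exactly $2k-1$ nodes and so has size $m$. Applying~\eqref{eq:rule} with $\overline G=H^+$, we obtain row by row
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
F_1=V\setminus Q,         & \tilde B_1= Q,         & E_1\supseteq P,\\[2pt]
F_2=V\setminus (P\cup X), & \tilde B_2\subseteq X, & E_2\supseteq Y,\\[2pt]
F_3=V\setminus (P\cup Y), & \tilde B_3\subseteq P, & E_3\supseteq Q,\\[2pt]
F_4=V\setminus Q,         & \tilde B_4=\emptyset,  & E_4=V.
\end{array}
\]
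Hence $(F_1,F_2,F_3,F_4)$ is winning.
\end{proof}

\begin{proof}[Proof of 2]
A $k$-biclique is connected and contains $k$ disjoint edges. Every edge within $P\cup Q$ meets $P$, which has only $k-1$ nodes. So $H^+$ has no $k$-biclique either.

Consider any $m$-strategy. We show by induction that $|E_t|\le k-1$ for all $t$, starting from $E_0=\emptyset$. If $|E_{t-1}|\le k-1$, then~\eqref{eq:rule} gives
\[
|\tilde B_t|\ge (2k-1)-(k-1)=k.
\]
The sets $\tilde B_t$ and $E_t$ are disjoint, and by~\eqref{eq:rule} all edges between them are present in $H^+$. As $H^+$ has no $k$-biclique, it follows that $|E_t|\le k-1$. In particular, $E_t$ never equals $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Map an instance $(H,k)$ of \bic{} to $G=G(H,k)$ and $m=|V(H)|+k-1$. The graph $G$ has $|V(H)|+3k-2$ nodes, so $m$ is the number in Proposition~\ref{prop:gadget}. Both $G$ and the unary encoding of $m$ can be computed in polynomial time. Since $H^+$ is bipartite, $G$ is co-bipartite. By Proposition~\ref{prop:gadget}, $m$ firefighters win in four rounds if $(H,k)$ is a yes-instance, and cannot win otherwise.
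\end{proof}

\noindent
The same instances show that the variant with a time limit $T$, called \textsc{FireFightingInTime} in~\cite{Fire}, is \texttt{NP-hard} on co-bipartite graphs for every fixed $T\ge4$.

\section{Implications for the Hunter and Rabbit Game}\label{sec:hunt}

In the Hunter and Rabbit game, an $m$-strategy $(F_1,\dots,F_T)$ wins if it \emph{catches} every walk $(v_1,\dots,v_T)$, meaning that $v_t\in F_t$ for some $t$. The least $m$ for which this is possible is the \emph{hunting number} $\hn(G)$. As in~\cite{Fire}, hardness of firefighting carries over to this game. We use the doubling construction of~\cite[Lemma~3.2]{BGM} and repeat their argument for completeness. Let $G'$ be the bipartite graph on $V\times\{0,1\}$ in which $(u,0)$ and $(v,1)$ are adjacent whenever $u$ and $v$ are equal or adjacent in $G$.

\begin{lemma}[Doubling]\label{lem:double}
$\hn(G')=\ffn(G)$.
\end{lemma}

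\begin{proof}
Call a sequence of nodes of $G$ a \emph{lazy walk} if consecutive nodes are equal or adjacent. By induction, $\tilde B_t$ consists of the last nodes of the lazy walks $(v_1,\dots,v_t)$ not caught by $(F_1,\dots,F_t)$. So a firefighter strategy wins exactly if it catches all lazy walks. The walks in $G'$ are exactly the sequences with $t$-th entry $(v_t,(t+c)\bmod 2)$, where $(v_t)$ is a lazy walk in $G$ and $c\in\{0,1\}$.

Projecting a winning hunter strategy for $G'$ to $V$ therefore gives a winning firefighter strategy for $G$. Conversely, let $(F_1,\dots,F_T)$ be a winning firefighter strategy. Appending an empty set if necessary, assume that $T$ is odd. The hunters play the sets $F_t\times\{t\bmod 2\}$ for $t=1,\dots,T$, and then play the same sequence again. The first pass catches all walks with $c=0$, and the second all walks with $c=1$.
\end{proof}

\noindent
Theorem~\ref{thm:main} and Lemma~\ref{lem:double} give a short proof of the main hardness result of~\cite{BGM} as well.

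\begin{corollary}[Hardness of Hunting]
Given a bipartite graph $G$ and an integer $m$, it is \texttt{NP-hard} to decide whether $\hn(G)\le m$.
\end{corollary}

\section{Open Problems}

Our yes-instances have winning strategies of length four, whereas general graphs can require superpolynomially many rounds~\cite{Fire}. We do not know whether \mff{} on co-bipartite graphs lies in \texttt{NP}, or whether the \texttt{PSPACE-hardness} from~\cite{BM} persists on this class.

The reduction relies on dense graphs and large teams of firefighters. It gives no information about trees, graphs of bounded degree or a fixed number of firefighters, and it would be interesting to know whether any of these cases admits a comparably short hardness proof.

\appendix
\section{Appendix: Hardness of the Source Problem}\label{app}

For completeness, we recall the classical reduction, which is essentially the one given by Johnson~\cite{Johnson}.

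\begin{lemma}[Balanced Bicliques]
\bic{} is \texttt{NP-hard}.
\end{lemma}

\begin{proof}
The problem \textsc{Clique}, which asks whether a given graph $\Gamma$ contains a clique of a given size $\ell\ge1$, is \texttt{NP-hard}~\cite{Karp}. Adding a node adjacent to all others and increasing $\ell$ by one preserves the answer. After $|V(\Gamma)|+2$ such steps, the new instance satisfies $\ell\ge3$ and $|V(\Gamma)|\le2\ell$. Set $k=\binom{\ell}{2}\ge\ell$ and add isolated nodes until $\Gamma$ has exactly $k+\ell$ nodes.

Let $H$ be the bipartite graph whose two sides are the nodes and the edges of $\Gamma$, with $v$ adjacent to $e$ if $v$ is not an endpoint of $e$. A $k$-biclique of $H$ consists of $k$ edges of $\Gamma$ and $k$ nodes that none of these edges touches. So one exists if and only if some $\binom{\ell}{2}$ edges of $\Gamma$ have at most $\ell$ endpoints in total, that is, if and only if $\Gamma$ contains a clique of size $\ell$.
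\end{proof}

\end{document}
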